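# Treger's vanishing theorem for admissible families of plane curves is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Treger's *Global properties of families of plane curves* (Theorem 5.2) asserts that $H^1(W,\mathcal O(r))=0$ for all $r$ and all "admissible" subschemes $W$ of the Severi varieties $\overline V_{n,d,m}$. No proof at full strength, simple or otherwise, can exist: we give a counterexample for $d=2$, every $n\ge4$ and every $m$. We also give short proofs of two parts of the theorem that are true.

## 1. The statement and the results

We work over $\mathbb C$. Let $\mathbb P^N$ be the space of plane curves of degree $n$. In coordinates $[X:Y:Z]$, put $l=\{X=0\}$ and $p=[0:1:0]$. For $0\le m\le n$ and $1\le d\le\binom{n-1}2$, let $V_{n,d,m}$ be the locus of irreducible curves with $d$ nodes, no other singularities, and smooth contact of order at least $m$ with $l$ at $p$. It is smooth of dimension $N-d-m$ [H, §2]. Its closure carries the reduced structure.

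Put $x=Z/X$ and $y=Y/X$, and list the monomials as
$$\mu_0,\mu_1,\dots,\mu_N\ =\ 1,\ x,\ y,\ x^2,\ xy,\ y^2,\ x^3,\ x^2y,\ xy^2,\ y^3,\ x^4,\ \dots,\ y^n .$$
Write a curve as $f=\sum c_j\mu_j$, and put $\mathbb P^j=\{c_{j+1}=\dots=c_N=0\}$. Then $\overline V_{n,d,m}\subset\mathbb P^{N-m}$. Treger's hyperplanes $H_1,H_2,\dots$ are $c_N=0,\ c_{N-1}=0,\ \dots,\ c_3=0$.

**Definition** ([T, 4.1, 4.2, 4.5]). The $\overline V_{n,d,m}$-*admissible* schemes are generated from $\overline V_{n,d,m}$ by the following rule. Let $W$ be admissible, and let $h$ be the first of $c_N,\dots,c_3$ that does not vanish on $W_{\rm red}$. Define
$$\mathcal O_{W_k}=\mathcal O_W/(h^k),\qquad \mathcal O_{W^k}=\mathcal O_W/\operatorname{Ann}(h^k).$$
Let $k\ge1$ be least such that the irreducible components of $W^k$ are exactly those of $W$ not contained in $\{h=0\}$. Then each of $W_k$ and $W^k$ is admissible if its dimension is at least $2$.

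**Treger's claim** ([T, Theorem 5.2]). *Every admissible $W$ satisfies $H^1(W,\mathcal O(r))=0$ for all $r\in\mathbb Z$, and $H^0(W,\mathcal O(r))=0$ for $r\ll0$.*

**Previous work.** I know of no argument for this claim other than [T], and of no earlier counterexample. Caporaso and Harris [CH, Theorems 1.2 and 1.3] determine the components and multiplicities of closely related hyperplane sections. That information does not detect embedded components, which cause the failure here. For local Severi strata, some Cohen–Macaulay results are due to Givental and to Cadman, Mond and van Straten; see [CMS].

The new result is the following.

**Theorem A.** *Let $n\ge4$ and $0\le m\le n$. There is a three-dimensional $\overline V_{n,2,m}$-admissible scheme $S$ with $H^1(S,\mathcal O(r))\ne0$ for all $r\ll0$.*

We also prove two parts of the claim.

**Theorem B.** *Treger's claim holds for $d=1$.*

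**Theorem C.** *If $m\le1$, then $H^1(\overline V_{n,d,m},\mathcal O(r))=0$ for all $n$, all $d$ and all $r\le0$.*

No result of [T] is used.

**What is not settled.** The abstract of [T] states the special case $W=\overline V_{n,d,m}$. Outside the ranges of Theorems B and C, I neither prove nor disprove that case. In [T] it is deduced by induction over all admissible schemes, so Theorem A invalidates that proof.

## 2. Proof of Theorem A

We repeatedly discard whatever lies in the next hyperplane and then cut by that hyperplane. This leads from two-nodal curves of degree $n$ to cubics of the form "parabola plus line". That family has an explicit coordinate ring, and its next hyperplane section has an embedded surface.

Neighbourhoods are taken in the classical topology.

### 2.1. A chain of schemes

Suppose $W_{\rm red}\subset\mathbb P^j$ with $j\ge3$. Let $W^\circ$ be the scheme-theoretic closure of $W\cap\{c_j\neq0\}$; the index $j$ will be clear from context. Then $c_j$ is a nonzerodivisor on $W^\circ$.

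**Lemma 1.** *If $W$ is admissible and $\dim W^\circ\ge3$, then $W^\circ$ and $W^\circ\cap\{c_j=0\}$ are admissible.*

*Proof.* The rule applied to $W$ uses $h=c_j$. It gives an admissible $W^k$ with the same support as $W^\circ$. For a scheme with that support, the rule prescribes the same $h$ and the exponent $1$. Since $(W^i)^1=W^{i+1}$, all $W^i$ with $i\ge k$ are admissible. For large $i$ we have $W^i=W^\circ$. Finally, $(W^\circ)_1=W^\circ\cap\{c_j=0\}$ has dimension at least $2$. ∎

Define closed subschemes $S_j\subset\mathbb P^j$ by
$$S_{N-m}=\overline V_{n,2,m},\qquad S_{j-1}=S_j^\circ\cap\{c_j=0\}\qquad(7\le j\le N-m).$$

### 2.2. Singular points do not escape to infinity

Call a polynomial $f$ *tame* if its projective curve of degree $\deg f$ is smooth along $l$ and transverse to $l$ away from $p$. A tame polynomial is reduced. Let $T_j$ be the set of tame polynomials in $\mathbb P^j\setminus\mathbb P^{j-1}$.

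From now on, the singular points of $f$ are those in $\mathbb C^2$. Call a set of polynomials *confined* if all their singular points lie in one bounded subset of $\mathbb C^2$.

**Lemma 2.** *Let $8\le j\le N$ and $f_0\in T_{j-1}$. Then $f_0$ has a confined neighbourhood $U$ in $\mathbb P^j$ such that $U\setminus\mathbb P^{j-1}\subset T_j$.*

*Proof.* Let $k=\deg f_0$. There are two cases.

*Case 1: $\mu_j=x^ey^{k-e}$ has degree $k$.* All $f$ near $f_0$ have degree $k$, and their curves are smooth in a fixed neighbourhood of $l$. This gives confinement.

The top-degree form of $f$ is $x^e\varphi$, where
$$\varphi=c_jy^{k-e}+c_{j-1}xy^{k-e-1}+\cdots.$$
For $f=f_0$, the form $\varphi$ has a simple zero at $p$, because $c_j=0\neq c_{j-1}$. Its other zeros are simple by tameness. Hence $\varphi$ is squarefree for all nearby $f$, and these $f$ are tame.

*Case 2: $\mu_{j-1}=y^k$ and $\mu_j=x^{k+1}$.* Write $f=c_jx^{k+1}+g$ with $g$ near $f_0$. If $c_j\ne0$, the curve of $f$ meets $l$ only at $p$. It is smooth there because $c_{j-1}\ne0$. So $f$ is tame.

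At a singular point of $f$, both $f_y$ and $(k+1)f-xf_x$ vanish. That is,
$$g_y=0,\qquad (k+1)g-xg_x=0. \tag{1}$$
Let $\varphi$ be the top-degree form of $f_0$. It is squarefree and $\varphi(0,1)\ne0$, so $\varphi$ and $\varphi_y$ have no common zero on $l$. For $g=f_0$, Euler's formula shows that the top-degree forms in (1) are $\varphi_y$ and $\varphi+y\varphi_y$. These also have no common zero on $l$. Hence the solutions of (1) remain bounded for $g$ near $f_0$. ∎

### 2.3. The schemes $S_j$ at tame points

For reduced $f$, let $\delta(f)$ be the sum of the $\delta$-invariants of its singular points. Call $f$ *good* if its singular points are exactly two nodes or exactly one tacnode.

**Lemma 3.** *Let $j\ge6$, and let $U\subset\mathbb P^j$ be a sufficiently small confined neighbourhood of a reduced polynomial $f_0$.*

1. *We have $\delta(f)\le\delta(f_0)$ for $f\in U$.*
2. *If $f_0$ is good, then $E=\{f\in U:\delta(f)=2\}$ is a submanifold of codimension $2$. Its members are good, and those with two nodes are dense. If also $f_0\in\mathbb P^{j-1}$, then $E$ is transverse to $\mathbb P^{j-1}$.*

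*Proof.* By confinement, all singular points of $f$ are close to those of $f_0$. So part 1 is the upper semicontinuity of the total $\delta$-invariant in a deformation of reduced curve germs [GLS, §II.2.6].

For part 2, the miniversal deformations of a node and a tacnode are
$$\eta^2=\xi^2+\lambda,\qquad \eta^2=\xi^4+\lambda_2\xi^2+\lambda_1\xi+\lambda_0 .$$
For two nodes, the locus $\delta=2$ is the origin of the product base $\mathbb C^2$. For a tacnode, it is the smooth curve $\lambda_1=0$, $4\lambda_0=\lambda_2^2$ in $\mathbb C^3$, where the quartic is a square. The nonzero points of this curve give two nodes.

The set $E$ is the preimage of this locus under the classifying map. The differential of that map sends a polynomial to its class in $\mathbb C[x,y]/(f_0,\partial_xf_0,\partial_yf_0)$. This algebra has length $2$ or $3$, so polynomials of degree at most $2$ span it. The classifying map is therefore a submersion on $\mathbb P^j$, and also on $\mathbb P^{j-1}$ if $f_0$ lies there. All the assertions follow. ∎

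**Proposition 4.** *Let $7\le j\le N-m$ and $f_0\in T_j$.*

*(a) If $f_0\in S_j$, then $\delta(f_0)\ge2$.*

*(b) If $f_0$ is good, then near $f_0$ the scheme $S_j$ is smooth and equals the locus $\{f\in\mathbb P^j:\delta(f)=2\}$.*

*Proof.* We use descending induction on $j$.

Let $j=N-m$. The curves near $f_0$ have degree $n$, are smooth in a fixed neighbourhood of $l$, and have contact of order $m$ with $l$ at $p$. So Lemma 3 applies, and part 1 gives (a). A reducible nodal curve of degree $n\ge4$ has at least three nodes. Hence the two-nodal members of $E$ belong to $V_{n,2,m}$. They are dense in $E$, and $\overline V_{n,2,m}$ is reduced, which gives (b).

Now assume the result for some $j\ge8$, and let $f_0\in T_{j-1}$. Take a small $U$ as in Lemma 2.

If $f_0\in S_{j-1}$, it is a limit of points $f\in S_j\cap U$ with $c_j\ne0$. These lie in $T_j$, so $\delta(f)\ge2$ by induction. Lemma 3 gives $\delta(f_0)\ge2$, which is (a).

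Suppose $f_0$ is good, and let $E\subset U$ be as in Lemma 3. By (a) for $j$, every point of $S_j\cap U$ with $c_j\neq 0$ lies in $E$. Conversely, every point of $E$ with $c_j\ne0$ is tame and good. By (b) for $j$, the complex spaces $S_j$ and $E$ therefore agree on $U\cap\{c_j\ne0\}$.

The function $c_j$ is a nonzerodivisor on $S_j^\circ$ by definition, and on $E$ by transversality. Hence $S_j^\circ\cap U=E$. Thus $S_{j-1}\cap U$ is the transverse intersection $E\cap\mathbb P^{j-1}$, which proves (b). ∎

The polynomial $y(y+x^2-1)$ is good and lies in $T_7$. By Lemma 2 and the transversality in Lemma 3, each good member of $T_{j-1}$ has good members of $T_j$ nearby. Hence $\dim S_j^\circ\ge j-2\ge5$ for $7\le j\le N-m$. By Lemma 1, **all of $S_{N-m},\dots,S_7,S_6$ are admissible.**

### 2.4. An embedded component

Let $\Omega=\{c_5\ne0\}$, and on this chart normalize the coefficient $c_5$ of $y^2$ to be $1$. A point of $\Omega\cap\mathbb P^7$ with $c_7\ne0$ is a cubic
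$$f=y^2+a(x)y+b(x),\qquad \deg a=2,\quad \deg b\le3 .$$
It is tame: its top-degree form is $x^2(c_7y+c_6x)$, and it is smooth at $p$ because $c_5\ne0$.

If $f\in S_7$, then $\delta(f)\ge2$, so the cubic is reducible. Since it is monic in $y$, it factors as $(y+q_1(x))(y+q_2(x))$. The degrees of $a$ and $b$ force $\deg q_1=2$ and $\deg q_2\le1$, up to order. Conversely, every such product is good, because its two smooth components meet at the roots of the quadratic $q_1-q_2$.

By Proposition 4, $S_7\cap\Omega\cap\{c_7\ne0\}$ is thus the reduced scheme of these products. They can be written as
$$f=(y+ux^2+\alpha x+\beta)^2-(ux^2+sx+t)^2,\qquad u\ne0 .$$
So the coordinate ring of its closure $S_7^\circ\cap\Omega$ is the subring of $\mathbb C[u,s,t,\alpha,\beta]$ generated by the coefficients of $f$. With $w=s^2+2ut$, these are
$$c_7=2u,\qquad c_4=2\alpha,\qquad c_2=2\beta,\qquad c_6=2u\alpha-2us,$$
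$$c_3=\alpha^2+2u\beta-w,\qquad c_1=2\alpha\beta-2st,\qquad c_0=\beta^2-t^2 .$$
The subring is therefore $B[\alpha,\beta]$, where
$$B=\mathbb C[\,u,\ us,\ w,\ st,\ t^2\,].$$
Consequently
$$S_6\cap\Omega=\operatorname{Spec}\,(B/uB)[\alpha,\beta].$$

The ring $B$ is a variant of the coordinate ring of the projected Veronese surface in $\mathbb P^4$. The next lemma reflects the classical fact that this surface is not linearly normal.

**Lemma 5.** *The scheme $S_6\cap\Omega$ has pure dimension $4$ and is supported in $\mathbb P^5$. The surface of squares $(y+\alpha x+\beta)^2$ is an embedded component.*

*Proof.* The domain $B[\alpha,\beta]$ has fraction field $\mathbb C(u,s,t,\alpha,\beta)$, which gives the dimension.

Let $\mathfrak n\subset B$ be the ideal generated by the five listed generators, and put $\theta=u^2t$. Grade $B$ by total degree. Its degree-three part is $uB_2$, and
$$B_2=\langle u^2,\ us,\ s^2+2ut,\ st,\ t^2\rangle$$
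does not contain $ut$. Hence $\theta\notin B$.

On the other hand $\mathfrak n\theta\subset B$, because
$$\begin{aligned}
u\,\theta&=\tfrac12\big(u^2w-(us)^2\big), & us\,\theta&=u^3\cdot st,\\
w\,\theta&=u\cdot us\cdot st+2u^3\cdot t^2, & st\,\theta&=u\cdot us\cdot t^2,\\
t^2\,\theta&=\tfrac12u\big(w\cdot t^2-(st)^2\big).
\end{aligned}$$
Thus $u\theta$ is a nonzero element of $B/uB$ with annihilator $\mathfrak n$. So $\mathfrak n[\alpha,\beta]$ is an associated prime of $(B/uB)[\alpha,\beta]$. Its zero set is the surface of squares.

Finally, $(us)^2=u^2w-2u\theta$ gives $(us)^3\in uB$. Hence $c_6^3=0$ on $S_6\cap\Omega$, and the support lies in $\mathbb P^5$. ∎

### 2.5. The last two hyperplanes

We first find an admissible scheme $S_5$, supported in $\mathbb P^5$, such that $S_5\cap\Omega=S_6\cap\Omega$ as schemes.

If $S_6$ is supported in $\mathbb P^5$, take $S_5=S_6$. Otherwise the rule for $S_6$ uses $h=c_6$ and some exponent $k$. The components of $(S_6)^k$ are the components of $S_6$ not contained in $\mathbb P^5$. By Lemma 5, none of them meets $\Omega$. This says that $c_6^k=0$ on $S_6\cap\Omega$, so $S_5=(S_6)_k$ works.

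Now apply Lemma 1 with $j=5$. The scheme $S_5^\circ$ is the scheme-theoretic closure of $S_6\cap\Omega$, and it has dimension $4$. Hence
$$S=S_5^\circ\cap\{c_5=0\}$$
is admissible of dimension $3$.

By Lemma 5, the Veronese surface $\Sigma\subset\mathbb P^5$ of squares of linear polynomials is an associated subvariety of $S_5^\circ$. It meets $\{c_5=0\}$ in the conic $\Gamma=\{(ax+b)^2\}$.

A Noetherian local ring $R$ satisfies $\operatorname{depth}R\le\dim R/\mathfrak p$ for every associated prime $\mathfrak p$ [BH, Proposition 1.2.13]. So $S_5^\circ$ has depth at most $2$ at every closed point $z\in\Gamma$. Since $c_5$ is a nonzerodivisor on $S_5^\circ$, we obtain $\operatorname{depth}\mathcal O_{S,z}\le1$. Only finitely many points of $S$ have depth $0$, so the depth is exactly $1$ at some $z\in\Gamma$.

By the Auslander–Buchsbaum formula, $\mathcal O_{S,z}$ has projective dimension $N-1$ over $\mathcal O_{\mathbb P^N,z}$. Therefore
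$$\mathcal E=\mathcal Ext^{N-1}(\mathcal O_S,\omega_{\mathbb P^N})\neq0 .$$
For $r\gg0$, Serre duality on $\mathbb P^N$ and the comparison of global and local Ext [Ha, III.7.1 and III.6.9] give
$$H^1(S,\mathcal O(-r))^*\cong\operatorname{Ext}^{N-1}\big(\mathcal O_S,\omega_{\mathbb P^N}(r)\big)\cong H^0(\mathcal E(r))\ne0 .$$
This proves Theorem A. ∎

### 2.6. Where the argument of [T] fails

The two-dimensional base case in the proof of [T, Theorem 5.2] passes from $W_{\rm red}$ to $W$ without excluding embedded components. The lemma it invokes, [T, Lemma 4.13], concerns only general points of components.

The degeneration statement [T, Theorem 2.2] is also false. For $\varepsilon\ne0$, the cubic $y^2+x(1+\varepsilon x)^2$ lies in the five-dimensional variety $V_{3,1,3}$. As $\varepsilon\to0$ it tends to $l+C$, where the smooth conic $C$ is tangent to $l$ at a point other than $p$. The orbit of $l+C$ under the stabilizer of $(p,l)$ has dimension $4$, so it is dense in a component of $\overline V_{3,1,3}\cap\{c_6=0\}$. Treger's formula gives contact order $m'=1$ for this component, which would force $p\in C$. Such tangential components do appear in [CH, Theorems 1.2 and 1.3].

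## 3. Proof of Theorem B

The scheme $\overline V_{n,1,m}$ is a hypersurface in $\mathbb P^{N-m}$. We show that the rule preserves the class of hypersurfaces in linear subspaces.

Let $W=\{F=0\}$ in a linear space $L$, and write $F=h^eF'$ with $h\nmid F'$.

- If $e=0$, then $k=1$ and $W^1=W$, while $W_1$ is a hypersurface in $L\cap\{h=0\}$.
- If $e>0$, then $k=e$, and $W^k=\{F'=0\}$ and $W_k=\{h^e=0\}$ are hypersurfaces in $L$.

So every admissible $W$ is a hypersurface in a projective space $L$ of dimension at least $3$. Both vanishing statements follow from the exact sequence
$$0\to\mathcal O_L(r-\deg F)\to\mathcal O_L(r)\to\mathcal O_W(r)\to0 .\qquad∎$$

## 4. Proof of Theorem C

Let $V=\overline V_{n,d,m}$ with $m\le1$; note that $n\ge3$. Let $G$ be $GL_3$ if $m=0$, and the stabilizer of $p$ in $GL_3$ if $m=1$. This group is connected, preserves $V$, contains the diagonal torus, and fixes no line.

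Give the coefficient of $X^aY^bZ^c$ the weight $(a,b,c)$. Then the homogeneous coordinate ring $A$ of $V$ is $\mathbb Z^3$-graded. So is $H^1(V,\mathcal O(r))$, and each of its weights satisfies
$$w_1+w_2+w_3=rn .$$
It suffices to show that each weight has $w_i\ge1$ for $i=1,2,3$.

Fix $i$. Let $\lambda$ be the line on which the $i$-th coordinate vanishes, and let $\Lambda\subset V$ be the locus of curves containing $\lambda$.

**Step 1: the restriction $H^1(V,\mathcal O(r))\to H^1(V\setminus\Lambda,\mathcal O(r))$ is injective.**

Let $K\subset V$ be the closed, $G$-stable locus of curves containing some line. It contains no component of $V$. Choose a form $F$ that vanishes on $K$ and on no component of $V$. It is a nonzerodivisor because $V$ is reduced.

Every scheme point $z\in K$ with $\operatorname{depth}\mathcal O_{V,z}\le1$ is an associated point of $V\cap\{F=0\}$. So there are finitely many such points. The connected group $G$ permutes them, so it preserves the closure of each. None of them lies in $\Lambda$, since a curve in its closure would then contain infinitely many translates of $\lambda$.

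Thus $V$ has depth at least $2$ at every scheme point of $\Lambda$. It follows that $H^1_\Lambda(V,\mathcal O(r))=0$, which gives the injectivity.

**Step 2: every weight of $H^1(V\setminus\Lambda,\mathcal O(r))$ has $w_i\ge1$.**

The set $V\setminus\Lambda$ is covered by the affine open sets $\{c\ne0\}$, where $c$ runs over the $n+1$ coefficients with $w_i=0$. The Čech complex of this cover has only weights with $w_i\ge0$. Its part with $w_i=0$ is the Čech complex of the subring $A'\subset A$ generated by those coefficients. So it suffices to show that $H^1(\operatorname{Proj}A',\mathcal O(r))=0$.

The reduced scheme $\operatorname{Proj}A'$ is the closure of the image of the map $C\mapsto C\cap\lambda$. We show that it is a linear space of dimension at least $2$.

Using $G$, choose $C\in V_{n,d,m}$ with no node on $\lambda$. Let $\Delta$ be its set of nodes, together with $p$ if $m=1$. We use two classical facts about irreducible nodal curves:

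- the nodes impose independent conditions on forms of degree $n-3$ (adjunction);
- the cone over $V_{n,d,m}$ is smooth at $C$, with tangent space $H^0(\mathcal I_\Delta(n))$ [H, §2].

By the first fact and Castelnuovo–Mumford regularity, the ideal of the nodes is generated in degrees at most $n-2$. Hence $\Delta$, and every subset of it, imposes independent conditions in degree $n-1$. In particular $H^1(\mathcal I_{\Delta\setminus\lambda}(n-1))=0$. So $H^0(\mathcal I_\Delta(n))$ surjects onto the forms of degree $n$ on $\lambda$ that vanish on $\Delta\cap\lambda$.

The map $C\mapsto C\cap\lambda$ is therefore dominant onto this linear system. That system is $\mathbb P^{n-1}$ if $m=1$ and $p\in\lambda$, and $\mathbb P^n$ otherwise. Since $n\ge3$, its $H^1(\mathcal O(r))$ vanishes.

By Steps 1 and 2, $H^1(V,\mathcal O(r))\ne0$ forces $rn\ge3$, and so $r\geq 1$. ∎
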